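\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathrm{T}}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Heavy-tailed elliptic random matrices: a short proof]{A Short Proof of the Spectral Limit Theorem for Heavy-Tailed Elliptic Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

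\begin{abstract}
In an elliptic random matrix the mirrored pairs of entries are independent of one another, while the two entries of a pair may be dependent. Campbell and O'Rourke proved that if the pairs have regularly varying tails of index $0<\alpha<2$ and satisfy a non-degeneracy condition, then the empirical spectral measure of the rescaled matrix has a deterministic limit in probability.

We give a short, self-contained proof, which also removes their restriction on the slowly varying part of the normalization. It rests on (i) a count of closed walks, in place of operators on an infinite tree; and (ii) one elementary estimate for the distance from a random vector to a subspace, which, together with the Kolmogorov--Rogozin inequality, controls all of the small singular values.
\end{abstract}

\maketitle

\section{Introduction}

Given a complex $n\times n$ matrix $M$, write $\lambda_1(M),\dots,\lambda_n(M)$ for its eigenvalues and $s_1(M)\geq\dots\geq s_n(M)$ for its singular values. The probability measures
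\[
\mu_M:=\frac1n\sum_{i=1}^n\delta_{\lambda_i(M)},\qquad \nu_M:=\frac1n\sum_{i=1}^n\delta_{s_i(M)}
\]
are its empirical spectral measure and its empirical singular value measure. This paper concerns their limits for the following class of matrices.

\begin{definition}[Elliptic random matrix]
Let $\xi=(\xi_1,\xi_2)$ and $\zeta$ be random elements of $\CC^2$ and $\CC$. We call $X_n=(X_{ij})_{i,j=1}^n$ an \emph{elliptic random matrix} with \emph{atom variables} $\xi,\zeta$ if each pair $(X_{ij},X_{ji})$ with $i<j$ has the law of $\xi$, each $X_{ii}$ has the law of $\zeta$, and these pairs and diagonal entries are jointly independent.
\end{definition}

The model goes back to Girko \cite{GirkoE}. For real, centered entries of unit variance that are not perfectly correlated, the eigenvalues of $n^{-1/2}X_n$ fill an ellipse uniformly. This was proved by Naumov \cite{Naumov} under a fourth moment assumption and by Nguyen and O'Rourke \cite{NO} in general.

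For entries of infinite variance, the symmetric case was proposed by Cizeau and Bouchaud \cite{CB} and settled by Ben Arous and Guionnet \cite{BAG}; a second proof is in \cite{BCC1}. Bordenave, Caputo, and Chafa\"i \cite{BCC2} treated matrices with independent entries (see also \cite[Section 6]{BC}). Campbell and O'Rourke \cite{CO} then obtained the limit for heavy-tailed elliptic matrices, with no regularity assumption on the law of the entries. Our purpose is to give a much shorter proof of their theorem.

We know of no other proof of it. Among later works, Carpenter and O'Rourke \cite{CarO} study sparse elliptic matrices of finite variance. Han and Song \cite{HS} prove elliptic laws by a second moment method, assuming finite variance and bounded densities. Heiny and Louvaris \cite{HL} allow general regularly varying tails for self-normalized matrices with independent rows, and assume a bounded density for the convergence of the eigenvalues.

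\subsection{Matrix distribution}
Recall that a positive measurable function $\ell$ is slowly varying if $\ell(tx)/\ell(t)\to1$ as $t\to\infty$ for each $x>0$.

\begin{definition}[Condition \textbf{C1}]
The atom variables satisfy Condition \textbf{C1} if, for some $0<\alpha<2$, the following hold.
\begin{itemize}
\item[(i)] There are a sequence $a_n=\ell(n)n^{1/\alpha}$, with $\ell$ slowly varying, and a finite measure $\theta_d$ on the unit sphere of $\CC^2$ such that
\[
n\PP\bigl(\xi/\|\xi\|\in D,\ \|\xi\|\geq ta_n\bigr)\longrightarrow\theta_d(D)\,t^{-\alpha}
\]
for every $t>0$ and every Borel set $D$ with $\theta_d(\partial D)=0$.
\item[(ii)] $\sup_{t>0}t^\alpha\PP(|\zeta|\geq t)<\infty$.
\end{itemize}
\end{definition}

\begin{definition}[Condition \textbf{C2}$'$]
The atom variables satisfy Condition \textbf{C2}$'$ if they satisfy Condition \textbf{C1} and the support of $\theta_d$ spans $\CC^2$ over $\CC$.
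\end{definition}

Condition \textbf{C2} of \cite{CO} consists of Condition \textbf{C2}$'$ and the requirement that $a_n/n^{1/\alpha}$ converge to a positive constant. We will not need that requirement.

\subsection{Main results}
Put $A_n:=X_n/a_n$, and write $\Rightarrow$ for weak convergence. The first theorem is \cite[Theorem 1.5]{CO}. The second contains the main result of that paper, \cite[Theorem 1.6]{CO}.

\begin{theorem}[Singular values]\label{thm:sing}
Assume Condition \textbf{C1} and fix $z\in\CC$. Then $\nu_{A_n-z}\Rightarrow\nu_z$ almost surely, where $\nu_z=\nu_{z,\alpha,\theta_d}$ is a non-random probability measure determined by $z$, $\alpha$, and $\theta_d$.
\end{theorem}

\begin{theorem}[Eigenvalues]\label{thm:main}
Assume Condition \textbf{C2}$'$. Then $\mu_{A_n}\Rightarrow\mu$ in probability, where $\mu=\mu_{\alpha,\theta_d}$ is a non-random probability measure determined by $\alpha$ and $\theta_d$. The function $L(z):=\int_0^\infty\log t\,d\nu_z(t)$ is finite and locally integrable, and
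\begin{equation}\label{eq:herm}
\int_\CC\varphi\,d\mu=\frac1{2\pi}\int_\CC\Delta\varphi(z)L(z)\,dz\qquad\text{for all }\varphi\in C_c^\infty(\CC).
\end{equation}
\end{theorem}

The paper \cite{CO} also contains a recursive distributional equation and a more general least singular value bound than ours. These are separate statements, which we neither use nor reprove.

\subsection{Outline}
Like \cite{CO}, we use Girko's Hermitization \cite{GirkoC}. The proof in \cite{CO} has three long parts, and each is replaced by a short argument.

Section \ref{sec:sing} proves Theorem \ref{thm:sing}. We discard the very small and the very large entries and compute moments, so that point processes and unbounded operators never appear. For symmetric heavy-tailed matrices, truncation and moments were used in \cite{Zak,BAG}; see \cite{JR} for elliptic matrices with exploding moments. The closing concentration step is the one in \cite{CO}.

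Section \ref{sec:lsv} bounds the least singular value. The scheme of excluding sparse vectors, averaging over columns, and decoupling comes from \cite{RV,CTV,Ver} and was used for elliptic matrices in \cite{GNT,CO}. Excluding sparse vectors through distances between columns is an idea from \cite[Appendix A]{BC}. The simplification is to isolate one deterministic property of a matrix $B$: if $Bx$ has small support, then $x$ has many large coordinates off that support. This property selects the set on which to decouple, and it also supplies the large coefficients needed after decoupling. No nets, random partitions, dyadic decompositions of coefficients, or truncated correlations are needed.

Section \ref{sec:ui} counts the remaining small singular values and proves Theorem \ref{thm:main}. We use the negative second moment argument of Tao and Vu \cite{TV}, but first delete every row that is close to the span of the others. (Columns of large norm are trimmed in a similar spirit in \cite{PF}, to bound singular values from above.) As a result no inverse moments of distances are required. In \cite{BCC2,CO} these take two distance estimates and a coupling with stable laws.

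Sections \ref{sec:lsv} and \ref{sec:ui} share one distance estimate, Lemma \ref{lem:dist}, which is a quantitative form of Odlyzko's argument \cite{Odl}. Related bounds without moment assumptions appear in \cite{Tik}. The classical facts that we quote are stated in Appendix \ref{app}; none of them concerns random matrices.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, $M-z=M-zI$, and $e_j$ for the standard basis vectors. The Euclidean and maximum norms of a vector are $\|x\|$ and $\|x\|_\infty$. For a matrix, $\|M\|_2$ is the Hilbert--Schmidt norm, $|M|_1:=\sum_{i,j}|M_{ij}|$, and $|M|_\infty:=\max_{i,j}|M_{ij}|$. Restrictions to index sets are denoted by $x_S$ and $M_{S\times S'}$, and $M^{(i)}$ is $M$ without its $i$-th row and column. The concentration function of a complex random variable $Z$ is
\[
Q(Z,t):=\sup_{w\in\CC}\PP(|Z-w|\leq t).
\]
Positive constants $C,c$ may change from line to line. They may depend on the atom variables, the sequence $(a_n)$, and $z$; other dependence is shown by a subscript.

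\subsection{Hermitization}
Eigenvalues and singular values are linked by
\[
U_n(z):=\int_\CC\log|z-w|\,d\mu_{A_n}(w)=\frac1n\log|\det(A_n-z)|=\int_0^\infty\log t\,d\nu_{A_n-z}(t).
\]
The next lemma is standard (compare \cite[Lemma 4.3]{BC}), and we include its proof.

\begin{lemma}\label{lem:herm}
Suppose that $\sup_n\EE\int|w|^r\,d\mu_{A_n}(w)<\infty$ for some $r>0$, and that for almost every $z$, $U_n(z)$ converges in probability to a real number $L(z)$. Then $L$ is locally integrable, and $\mu_{A_n}$ converges weakly in probability to the unique probability measure $\mu$ satisfying \eqref{eq:herm}.
\end{lemma}

\begin{proof}
For a disc $D$ we have $\int_D\log^2|z-w|\,dz\leq C_{D,r}(1+|w|^r)$. By Jensen's inequality, $U_n$ is bounded in $L^2(\PP\otimes dz|_D)$. It also converges to $L$ in measure, and hence in $L^1(\PP\otimes dz|_D)$. Since $\int\varphi\,d\mu_{A_n}=\frac1{2\pi}\int\Delta\varphi\,U_n\,dz$, these integrals converge in $L^1(\PP)$ to the right side of \eqref{eq:herm}. The measures $\EE\mu_{A_n}$ are tight, so they have a subsequential limit $\mu$. It satisfies \eqref{eq:herm}, which determines it. Tightness also extends the convergence from $C_c^\infty(\CC)$ to all bounded continuous functions.
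\end{proof}

\subsection{Individual entries}
From now on set
\[
r:=\alpha/4,\qquad \alpha_-:=\alpha/2,\qquad\alpha_+:=1+\alpha/2,\qquad\psi(t):=\min\{t^2,t^r\},
\]
so that $r<\alpha_-<\alpha<\alpha_+<2$. Potter's bound (Lemma \ref{lem:potter}) gives a constant $C_0$ with
\begin{equation}\label{eq:potter}
a_k/a_n\leq C_0\max\bigl\{(k/n)^{1/\alpha_-},(k/n)^{1/\alpha_+}\bigr\}\qquad\text{for all }k,n\geq1.
\end{equation}
In particular $a_n\to\infty$, and $a_h/a_n\geq c(h/n)^{2/\alpha}$ for $h\leq n$.

\begin{lemma}[Tails]\label{lem:tail}
Assume Condition \textbf{C1} and let $W_n:=\|\xi\|/a_n$. For all $n\geq1$ and $K\geq1$,
\[
n\EE\bigl[\psi(W_n);\,W_n\notin[1/K,K)\bigr]\leq CK^{-c}.
\]
In particular $n\EE\psi(W_n)\leq C$. Moreover $\EE\|\xi\|^r+\EE|\zeta|^r<\infty$ and $\EE\psi(|\zeta|/a_n)\to0$.
\end{lemma}

\begin{proof}
By Condition \textbf{C1}, $\PP(\|\xi\|\geq a_k)\leq C/k$ for all $k\geq1$. Given $t>0$, let $k$ be the integer part of $n\min\{(t/C_0)^{\alpha_-},(t/C_0)^{\alpha_+}\}$. Either $k=0$, or $a_k\leq ta_n$ by \eqref{eq:potter}. In both cases $\PP(W_n\geq t)\leq C/(k+1)$, so
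\[
n\PP(W_n\geq t)\leq C\max\{t^{-\alpha_-},t^{-\alpha_+}\}.
\]
Thus $n\EE[\psi(W_n);\,2^j\leq W_n<2^{j+1}]\leq C2^{-c|j|}$ for every integer $j$, and summing over $|j|\geq\log_2K-1$ proves the first claim. The case $K=1$ is the second claim, and $n=1$ then gives $\EE\|\xi\|^r<\infty$. The claims about $\zeta$ follow from Condition \textbf{C1}(ii) and $\psi(t)\leq t^r$.
\end{proof}

The spanning assumption enters the proof only through the next lemma.

\begin{lemma}[Non-concentration]\label{lem:nonconc}
Assume Condition \textbf{C2}$'$. There are $\kappa\in(0,1)$ and $h_0\in\mathbb{N}$ such that, for every integer $h\geq h_0$ and every unit vector $(\beta,\gamma)\in\CC^2$,
\[
Q(\beta\xi_1+\gamma\xi_2,\ \kappa a_h)\leq1-\kappa/h.
\]
\end{lemma}

\begin{proof}
Pick two linearly independent points in the support of $\theta_d$. By compactness there is $\kappa_0>0$ such that, for each unit vector $(\beta,\gamma)$, the form $\beta y_1+\gamma y_2$ has modulus at least $5\kappa_0$ at one of them. Around each point fix an open cap of radius at most $\kappa_0$ with $\theta_d$-null boundary. Both caps have positive measure, and the form has modulus at least $4\kappa_0$ throughout one of them. So for all large $h$, uniformly in $(\beta,\gamma)$, the variable $Z=\beta\xi_1+\gamma\xi_2$ satisfies
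\[
\PP(|Z|\geq4\kappa_0a_h)\geq c/h,\qquad\PP(|Z|\leq\kappa_0a_h)\geq\PP(\|\xi\|\leq\kappa_0a_h)\geq1/2.
\]
A disc of radius $\kappa_0a_h$ misses one of these two regions. Take $\kappa=\min\{\kappa_0,c,1/2\}$.
\end{proof}

\section{Convergence of the singular values}\label{sec:sing}

In this section we assume only Condition \textbf{C1}.

\subsection{Tightness and truncation}
For an $n\times n$ matrix $E$, let $\Psi(E):=\frac1n\sum_{i,j}\psi(|E_{ij}|)$.

\begin{lemma}\label{lem:psi}
For $n\times n$ matrices $M,E$ and $g\in C_c^1(\RR)$,
\[
\int t^r\,d\nu_E(t)\leq1+\Psi(E),\qquad\Bigl|\int g\,d\nu_{M+E}-\int g\,d\nu_M\Bigr|\leq C_g\sqrt{\Psi(E)}.
\]
\end{lemma}

\begin{proof}
Write $E=E'+E''$, where $E'$ keeps the entries of modulus greater than $1$. Since $r\leq1$, a row $R=R'+R''$ of $E$ satisfies
\[
\|R\|^r\leq\sum_j|R'_j|^r+1+\|R''\|^2=1+\sum_j\psi(|R_j|).
\]
The first bound now follows from Lemma \ref{lem:sv}(c). For the second, note that $\rank E'\leq n\min\{1,\Psi(E)\}\leq n\sqrt{\Psi(E)}$ and $\|E''\|_2^2\leq n\Psi(E)$, and apply parts (a) and (b) of Lemma \ref{lem:sv}.
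\end{proof}

Lemma \ref{lem:tail} gives $\EE\Psi(A_n)\leq C$. By Lemma \ref{lem:sv}(c) and $s_i(A_n-z)\leq s_i(A_n)+|z|$, it follows that
\begin{equation}\label{eq:moment}
\EE\int|w|^r\,d\mu_{A_n}(w)\leq C,\qquad\EE\int t^r\,d\nu_{A_n-z}(t)\leq C.
\end{equation}
For $K>1$, let $Y=Y_{n,K}$ be obtained from $A_n$ by setting to zero the diagonal and every mirrored pair whose norm lies outside $[1/K,K)$. Lemma \ref{lem:tail} also gives
\begin{equation}\label{eq:trunc}
\limsup_{n\to\infty}\EE\Psi(A_n-Y_{n,K})\leq CK^{-c}.
\end{equation}

\subsection{Moments of the truncated matrix}

\begin{lemma}\label{lem:walks}
As $n\to\infty$, the measure $\EE\nu_{Y_{n,K}-z}$ converges weakly to a probability measure $\nu_z^K$ determined by $K$, $z$, $\alpha$, and $\theta_d$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the finite measure on $\{y\in\CC^2:1/K\leq\|y\|<K\}$ given in polar coordinates by $\theta_d\otimes\alpha t^{-1-\alpha}dt$. Cutting this shell into small polar cells and applying Condition \textbf{C1}(i), we get
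\begin{equation}\label{eq:edge}
n\EE f(Y_{12},Y_{21})\longrightarrow\int f\,d\Lambda
\end{equation}
for every continuous $f$ on $\CC^2$ with $f(0)=0$.

Let $F_1,\dots,F_p\in\{Y,Y^*\}$, and expand $\frac1n\EE\tr(F_1\cdots F_p)$ as a sum over closed walks of length $p$ in $[n]$. Only walks without loops contribute. If a walk visits $v$ vertices, define its \emph{shape} by relabeling them as $1,\dots,v$ in increasing order. (The order matters, because $\xi_1$ and $\xi_2$ need not be exchangeable.) For each $v\leq p$ there are at most $p^p$ shapes, and each comes from $\binom nv$ walks, all with the same expectation.

If a shape uses $l$ distinct undirected edges, this expectation is a product of $l$ factors $\EE f_j(Y_{12},Y_{21})$. Here the $f_j$ are non-constant monomials in the two coordinates and their conjugates, and their degrees sum to $p$. By \eqref{eq:edge} the shape contributes
\[
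\frac{n^{v-1-l}}{v!}\Bigl(\prod_{j=1}^l\int f_j\,d\Lambda+o(1)\Bigr).
\]
The walk is connected, so $l\geq v-1$. The contribution therefore converges, to a limit of modulus at most $C_K^p/v!$. Summing over shapes, $\frac1n\EE\tr(F_1\cdots F_p)$ has a limit that depends only on the word and on $\Lambda$, and has modulus at most $(C_Kp)^p$.

Expanding $((Y-z)(Y-z)^*)^k$ into $4^k$ terms, we find that $\EE\int t^{2k}\,d\nu_{Y-z}$ converges to a number $m_{2k}\leq(C_Kk)^{2k}$. Now apply Lemma \ref{lem:carleman} to the symmetrization of $\EE\nu_{Y-z}$, whose odd moments vanish.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sing}}
Let $g\in C_c^1(\RR)$. By Lemmas \ref{lem:psi} and \ref{lem:walks} and by \eqref{eq:trunc},
\[
\limsup_{n\to\infty}\Bigl|\EE\int g\,d\nu_{A_n-z}-\int g\,d\nu_z^K\Bigr|\leq C_gK^{-c}.
\]
The measures $\EE\nu_{A_n-z}$ are tight by \eqref{eq:moment}, and every subsequential limit integrates $g$ to $\lim_{K\to\infty}\int g\,d\nu_z^K$. Hence $\EE\nu_{A_n-z}\Rightarrow\nu_z$ for a probability measure $\nu_z$ determined by $z$, $\alpha$, and $\theta_d$.

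Divide the entries of $X_n$ into $n$ independent groups, the $i$-th consisting of $X_{ii}$ and the pairs $(X_{ij},X_{ji})$ with $j>i$. Changing one group is a perturbation of rank at most $2$, so by Lemma \ref{lem:sv}(a) it changes $\int g\,d\nu_{A_n-z}$ by at most $C_g/n$. By Lemma \ref{lem:mcd} and the Borel--Cantelli lemma, $\int g\,d\nu_{A_n-z}\to\int g\,d\nu_z$ almost surely. Letting $g$ run through a countable uniformly dense subset of $C_c^1(\RR)$ completes the proof.\qed

\section{Least singular values of elliptic random matrices}\label{sec:lsv}

For the rest of the paper we assume Condition \textbf{C2}$'$ and take $n$ sufficiently large. Put $b:=3/r+4$.

\begin{theorem}[Least singular value bound]\label{thm:lsv}
For every $z$ outside a countable set,
\[
\PP\bigl(s_n(A_n-z)<n^{-6b}\bigr)\leq Cn^{-1/4}.
\]
\end{theorem}

In this section we work with $M:=X_n-a_nz$. By Lemma \ref{lem:tail} and Markov's inequality, $\PP(|X_n|_\infty>n^{3/r})\leq C/n$. Also $a_n\leq n^{3/r}$ by \eqref{eq:potter}. Therefore
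\begin{equation}\label{eq:norm}
\PP\bigl(|M|_1>n^{b-1}\bigr)\leq C/n.
\end{equation}

\subsection{Anti-concentration bounds}

\begin{lemma}[Distance to a subspace]\label{lem:dist}
Let $x\in\CC^N$ have independent coordinates with $Q(x_j,t)\leq1-q$ for all $j$. Let $k\geq1$ be an integer and $V$ a fixed subspace of codimension at least $2k$. Then
\[
\PP\bigl(\dist(x,V)\leq t\sqrt{k/N}\bigr)\leq e^{-qk}.
\]
\end{lemma}

\begin{proof}
We construct subspaces $V=V_0\subset V_1\subset\dots\subset V_k$, raising the dimension by one at each step, and set $\cE_l:=\{\dist(x,V_l)\leq t\sqrt{k/N}\}$. Given $V_{l-1}$, let $P$ be the orthogonal projection onto $V_{l-1}^\perp$. Since $\sum_j\|Pe_j\|^2=\tr P\geq k$, some $j$ has $\|Pe_j\|\geq\sqrt{k/N}$. Put $V_l:=V_{l-1}+\CC e_j$.

The event $\cE_l$ contains $\cE_{l-1}$ and does not depend on $x_j$. Once the other coordinates are fixed, $\dist(x,V_{l-1})=\|x_jPe_j+y\|$ for a fixed vector $y$, so $\cE_{l-1}$ confines $x_j$ to a fixed disc of radius $t$. Hence $\PP(\cE_{l-1})\leq(1-q)\PP(\cE_l)$, and $\PP(\cE_0)\leq(1-q)^k$.
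\end{proof}

Lemma \ref{lem:nonconc} with $h=h_0$ provides constants $t_0,q_0>0$ such that
\begin{equation}\label{eq:fixedscale}
Q(\beta\xi_1+\gamma\xi_2,\ 2t_0\tau)\leq1-q_0\qquad\text{whenever }\|(\beta,\gamma)\|\geq\tau>0.
\end{equation}
Call a pair of random vectors $(u,v)$ \emph{admissible} if the pairs $(u_j,v_j)$ are independent and each has the law of $(\xi_1,\xi_2)$ or of $(\xi_2,\xi_1)$. In that case \eqref{eq:fixedscale} and the Kolmogorov--Rogozin inequality (Lemma \ref{lem:KR}) give
\begin{equation}\label{eq:LO}
Q\Bigl(\sum_j(\beta_ju_j+\gamma_jv_j),\ t_0\tau\Bigr)\leq Cm^{-1/2}
\end{equation}
for any fixed coefficients such that $\|(\beta_j,\gamma_j)\|\geq\tau$ for at least $m$ indices $j$.

\subsection{Spreading matrices}

\begin{definition}
A square matrix $B$ is \emph{$m$-spreading} if, whenever $x\neq0$ and $Bx$ or $B^\T x$ is supported in a set $J$ with $|J|\leq m$, at least $m$ indices $j\notin J$ satisfy
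\begin{equation}\label{eq:large}
|x_j|\geq n^{-b}\|x\|_\infty.
\end{equation}
Here $n$ is the size of $X_n$, whatever the size of $B$.
\end{definition}

If $B$ is invertible and $m$-spreading, with $m\geq1$, we may take $x$ to be a row of $B^{-1}$, since then $B^\T x$ is a basis vector. Choosing a row that contains a largest entry shows that
\begin{equation}\label{eq:row}
\text{some row of }B^{-1}\text{ has }m\text{ entries of modulus at least }n^{-b}|B^{-1}|_\infty.
\end{equation}

\begin{lemma}\label{lem:spread}
There is $\delta>0$ such that, with $m:=\lfloor\delta n\rfloor$, the matrices $M,M^{(1)},\dots,M^{(n)}$ are all $m$-spreading with probability at least $1-C/n$.
\end{lemma}

\begin{proof}
Take $\delta\leq1/10$ and let $S\subset[n]$ have $2m+2$ elements. The block $M_{S^c\times S}$ contains no diagonal entry and no mirrored pair, so its entries are independent, and each has the law of $\xi_1$ or $\xi_2$. The span of all but one of its columns has codimension at least $n-2|S|\geq2\lceil n/4\rceil$ in $\CC^{S^c}$. By \eqref{eq:fixedscale} and Lemma \ref{lem:dist}, the remaining column lies within distance $t_0$ of this span with probability at most $e^{-q_0n/4}$.

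For small enough $\delta$ there are at most $n\binom n{2m+2}\leq e^{q_0n/8}$ choices of $S$ and of the column. So outside an event of probability $C/n$ we have $|M|_1\leq n^{b-1}$, by \eqref{eq:norm}, and
\[
\|M_{S^c\times S}\,y\|\geq t_0\|y\|_\infty\qquad\text{for all such }S\text{ and all }y\in\CC^S,
\]
together with the same bounds for $M^\T$.

These bounds imply that $M$ is $(m+1)$-spreading. Indeed, suppose that $x\neq0$, that $Mx$ is supported in $J$ with $|J|\leq m+1$, and that at most $m$ indices outside $J$ satisfy \eqref{eq:large}. Choose $S$ to contain $J$ and these indices. Then $\|x_S\|_\infty=\|x\|_\infty$ and $(Mx)_{S^c}=0$, so
\[
t_0\|x\|_\infty\leq\|M_{S^c\times S}\,x_S\|=\|M_{S^c\times S^c}\,x_{S^c}\|\leq|M|_1\,n^{-b}\|x\|_\infty\leq\|x\|_\infty/n,
\]
which is false for large $n$. The same applies to $M^\T$.

In particular $M$ is $m$-spreading. So is $M^{(i)}$: extend $x$ by a zero in position $i$, and add $i$ to $J$.
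\end{proof}

\subsection{Decoupling}

\begin{lemma}\label{lem:bilinear}
Let $G$ be the inverse of a fixed invertible $m$-spreading matrix $B$, where $m\geq1$, and let $(u,v)$ be admissible. Then
\[
Q\bigl(u^\T Gv,\ n^{-2b-1}|G|_\infty\bigr)\leq Cm^{-1/4}.
\]
\end{lemma}

\begin{proof}
Write $g:=|G|_\infty$ and $t:=n^{-2b-1}g$. By \eqref{eq:row} there are an index $p$ and a set $J$ of size $m$ with $|G_{pj}|\geq n^{-b}g$ for all $j\in J$. Form $(u',v')$ from $(u,v)$ by independently resampling the pairs indexed by $J$. Given the pairs outside $J$, the variables $u^\T Gv$ and $u'^\T Gv'$ are independent with the same law. So for any $w\in\CC$, the Cauchy--Schwarz and triangle inequalities give
\begin{equation}\label{eq:decouple}
\PP(|u^\T Gv-w|\leq t)^2\leq\PP(|u^\T Gv-u'^\T Gv'|\leq2t).
\end{equation}
With $y:=G(v-v')$ and $y':=G^\T(u-u')$, we have
\begin{equation}\label{eq:linear}
u^\T Gv-u'^\T Gv'=u^\T y+y'^\T v'=\sum_{j\notin J}(y_ju_j+y'_jv_j)+w',
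\end{equation}
where $y$, $y'$, and $w'$ depend only on the old and new pairs indexed by $J$.

Apply \eqref{eq:LO} to $y_p=\sum_{j\in J}G_{pj}(v_j-v_j')$, conditionally on $(v'_j)_{j\in J}$. It shows that $|y_p|>t_0n^{-b}g$ outside an event of probability $Cm^{-1/2}$. Condition on old and new pairs in $J$ for which this inequality holds. The vector $By=v-v'$ is supported in $J$, so at least $m$ indices $j\notin J$ satisfy $|y_j|\geq t_0n^{-2b}g$. By \eqref{eq:LO} again, the right side of \eqref{eq:linear} has modulus at most $t_0^2n^{-2b}g$ with conditional probability at most $Cm^{-1/2}$. Since $2t\leq t_0^2n^{-2b}g$ for large $n$, the right side of \eqref{eq:decouple} is at most $Cm^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lsv}}
The measures $\EE\mu_{A_n}$ and $\EE\mu_{A_n^{(i)}}$, over all $n$ and $i$, have only countably many atoms. If $z$ is not one of them, then $H:=M^{-1}$ and $G_i:=(M^{(i)})^{-1}$ exist almost surely. Let $m$ be as in Lemma \ref{lem:spread}.

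For $i\in[n]$, let $u$ and $v$ be the $i$-th row and column of $M$ without the diagonal entry, and set $f_i:=M_{ii}-u^\T G_iv$. The pair $(u,v)$ is admissible and independent of $(M^{(i)},M_{ii})$. By Lemma \ref{lem:bilinear}, the event
\[
\cE_i:=\bigl\{M^{(i)}\text{ is }m\text{-spreading and }|f_i|\leq n^{-2b-1}|G_i|_\infty\bigr\}
\]
has probability at most $Cn^{-1/4}$. Combine Markov's inequality with \eqref{eq:norm} and Lemma \ref{lem:spread}. With probability at least $1-Cn^{-1/4}$, fewer than $m$ of the events $\cE_i$ occur, $|M|_1\leq n^{b-1}$, and $M$ and all the $M^{(i)}$ are $m$-spreading. We work on this event.

By \eqref{eq:row}, at least $m$ indices $i$ satisfy $\|He_i\|_\infty\geq n^{-b}|H|_\infty$. For one of them $\cE_i$ fails, so $|f_i|>n^{-2b-1}|G_i|_\infty$. Solving $Mx=e_i$ shows that $He_i$ has $i$-th coordinate $1/f_i$ and remaining coordinates $-G_iv/f_i$. Both $\|G_iv\|_\infty$ and $1=|G_iM^{(i)}|_\infty$ are at most $|G_i|_\infty|M|_1$. Hence
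\[
n^{-b}|H|_\infty\leq\|He_i\|_\infty\leq\frac{n^{b-1}|G_i|_\infty}{|f_i|}\leq n^{3b}.
\]
Thus $s_n(M)\geq(n|H|_\infty)^{-1}\geq n^{-4b-1}$, and $s_n(A_n-z)=s_n(M)/a_n\geq n^{-6b}$.\qed

\section{Singular values of $A_n$ and uniform integrability}\label{sec:ui}

\subsection{Counting small singular values}

\begin{proposition}\label{prop:count}
For all large $n$, all $z\in\CC$, and all $\eta>0$,
\[
\EE\nu_{A_n-z}([0,\eta])\leq C\bigl(\eta^{\alpha/6}+n^{-1/3}\bigr).
\]
\end{proposition}

\begin{proof}
Put $\eps:=\eta^{\alpha/6}+n^{-1/3}$. We may assume $\eps\leq1/4$. Let $k:=\lceil\eps n\rceil$ and $h:=\lceil\eps^2n\rceil$. Since $\eps^2n\geq n^{1/3}$, we have $h_0\leq h\leq n$ and $k/h\geq1/(2\eps)$.

Consider the first $n-2k$ rows of $A_n-z$, and let $d_i$ be the distance from the $i$-th of them to the span of the others. Deleting the $i$-th coordinate of every row does not increase this distance. After the deletion, the $i$-th row is $(X_{ij}/a_n)_{j\neq i}$. It has independent coordinates and is independent of the other rows, whose span has codimension at least $2k$ in $\CC^{n-1}$. By Lemma \ref{lem:nonconc}, we may apply Lemma \ref{lem:dist} with $t=\kappa a_h/a_n$ and $q=\kappa/h$. By \eqref{eq:potter}, $t\sqrt{k/(n-1)}\geq\tau:=c\,\eps^{4/\alpha+1/2}$, and so
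\[
\PP(d_i\leq\tau)\leq e^{-\kappa k/h}\leq e^{-\kappa/(2\eps)}\leq C\eps.
\]

Let $\mathcal I:=\{i\leq n-2k:d_i>\tau\}$. Then $\EE(n-|\mathcal I|)\leq2k+C\eps n\leq C\eps n$. Let $N$ be the matrix formed by the rows in $\mathcal I$. Each of its rows is at distance more than $\tau$ from the span of its other rows, so $\sum_js_j(N)^{-2}\leq n\tau^{-2}$ by Lemma \ref{lem:sv}(d). Therefore at least $|\mathcal I|-n\eta^2\tau^{-2}$ singular values of $N$ exceed $\eta$. By the same lemma, at least as many singular values of $A_n-z$ do. Using $\eta\leq\eps^{6/\alpha}$ and $\alpha<2$, we conclude that
\[
\EE\nu_{A_n-z}([0,\eta])\leq C\eps+\eta^2\tau^{-2}\leq C\eps+C\eps^{4/\alpha-1}\leq C\eps.\qedhere
\]
\end{proof}

\subsection{Uniform integrability}
For $0<\delta<1$, let $g_\delta(t):=\log\min\{\max\{t,\delta\},1/\delta\}$, a bounded continuous function on $[0,\infty)$. We have $|\log t-g_\delta(t)|=\log^+(\delta/t)+\log^+(\delta t)$. Hence, for any probability measure $\nu$ on $[0,\infty)$,
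\begin{equation}\label{eq:cut}
\int|\log t-g_\delta(t)|\,d\nu(t)\leq\int_0^\delta\nu([0,\eta))\,\frac{d\eta}\eta+\frac{\delta^r}r\int t^r\,d\nu(t).
\end{equation}

Since $\EE\nu_{A_n-z}\Rightarrow\nu_z$, Proposition \ref{prop:count} and \eqref{eq:moment} give $\nu_z([0,\eta))\leq C\eta^{\alpha/6}$ and $\int t^r\,d\nu_z\leq C$. By \eqref{eq:cut}, $L(z)$ is finite for every $z$, and
\begin{equation}\label{eq:uilimit}
\Bigl|L(z)-\int g_\delta\,d\nu_z\Bigr|\leq C\delta^{\alpha/6}.
\end{equation}

Now take $\nu=\nu_{A_n-z}$. On the event $\mathcal G_n:=\{s_n(A_n-z)\geq n^{-6b}\}$, the integrand $\nu([0,\eta))$ in \eqref{eq:cut} vanishes for $\eta\leq n^{-6b}$. Proposition \ref{prop:count} and \eqref{eq:moment} therefore give
\begin{equation}\label{eq:uin}
\EE\Bigl[\Bigl|U_n(z)-\int g_\delta\,d\nu_{A_n-z}\Bigr|;\ \mathcal G_n\Bigr]\leq C\delta^{\alpha/6}+Cn^{-1/3}\log n.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
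Fix $z$ outside the countable set in Theorem \ref{thm:lsv}, so that $\PP(\mathcal G_n)\to1$. By Theorem \ref{thm:sing} and bounded convergence, $\int g_\delta\,d\nu_{A_n-z}\to\int g_\delta\,d\nu_z$ in $L^1(\PP)$. Together with \eqref{eq:uilimit} and \eqref{eq:uin}, this yields
\[
\limsup_{n\to\infty}\EE\bigl[|U_n(z)-L(z)|;\ \mathcal G_n\bigr]\leq C\delta^{\alpha/6}.
\]
Since $\delta$ is arbitrary, $U_n(z)\to L(z)$ in probability. By \eqref{eq:moment} and Lemma \ref{lem:herm}, $L$ is locally integrable and $\mu_{A_n}\Rightarrow\mu$ in probability, where $\mu$ is characterized by \eqref{eq:herm}. The function $L$ is determined by $\alpha$ and $\theta_d$, and hence so is $\mu$.\qed

\appendix

\section{Additional lemmas}\label{app}

\subsection{Concentration and anti-concentration}

\begin{lemma}[McDiarmid \cite{McD}]\label{lem:mcd}
Let $F$ be a real measurable function of $n$ independent random elements, and suppose that changing any one of them changes $F$ by at most $a$. Then $\PP(|F-\EE F|\geq t)\leq2\exp(-2t^2/(na^2))$ for all $t>0$.
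\end{lemma}

\begin{lemma}[Kolmogorov--Rogozin \cite{Rog}]\label{lem:KR}
There is an absolute constant $C$ such that, for independent complex random variables $Z_j$ and $t>0$,
\[
Q\Bigl(\sum_jZ_j,\ t\Bigr)\leq C\Bigl(\sum_j\bigl(1-Q(Z_j,2t)\bigr)\Bigr)^{-1/2}.
\]
\end{lemma}

The classical statement is for real variables, with $t$ in place of $2t$. The form above follows by applying it to the real parts or to the imaginary parts, because $1-Q(Z,2t)\leq(1-Q(\Re Z,t))+(1-Q(\Im Z,t))$.

\subsection{Singular value estimates}

\begin{lemma}[See {\cite[Chapter 3]{HJ}}, {\cite[Appendix A]{BS}}, {\cite[Lemma A.4]{TV}}]\label{lem:sv}
Let $M,M'$ be $n\times n$ matrices, let $R_1,\dots,R_n$ be the rows of $M$, and let $g\in C_c^1(\RR)$.
\begin{itemize}
\item[(a)] The distribution functions of $\nu_M$ and $\nu_{M'}$ differ by at most $\rank(M-M')/n$. Hence $|\int g\,d\nu_M-\int g\,d\nu_{M'}|\leq\|g'\|_{L^1}\rank(M-M')/n$.
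\item[(b)] $\sum_i(s_i(M)-s_i(M'))^2\leq\|M-M'\|_2^2$. Hence $|\int g\,d\nu_M-\int g\,d\nu_{M'}|\leq\|g'\|_{L^\infty}\|M-M'\|_2/\sqrt n$.
\item[(c)] For $0<p\leq2$, $\sum_i|\lambda_i(M)|^p\leq\sum_is_i(M)^p\leq\sum_i\|R_i\|^p$.
\item[(d)] Let $N$ consist of $k$ linearly independent rows of $M$, and let $\rho_j$ be the distance from the $j$-th row of $N$ to the span of its other rows. Then $s_j(N)\leq s_j(M)$ for $j\leq k$, and $\sum_{j\leq k}s_j(N)^{-2}=\sum_{j\leq k}\rho_j^{-2}$.
\end{itemize}
\end{lemma}

The second inequality in (c) is Jensen's inequality for the diagonal entries of $(MM^*)^{p/2}$. The identity in (d) computes $\tr(NN^*)^{-1}$ in two ways.

\subsection{Regular variation and moments}

\begin{lemma}[Potter's bound, {\cite[Theorem 1.5.6]{BGT}}]\label{lem:potter}
If $\ell$ is slowly varying and $\eps>0$, there is a constant $C$ such that $\ell(k)/\ell(n)\leq C\max\{k/n,n/k\}^\eps$ for all positive integers $k,n$.
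\end{lemma}

\begin{lemma}[Carleman's criterion, see {\cite[Appendix B]{BS}}]\label{lem:carleman}
Suppose that for each $k$ the $k$-th moments of a sequence of probability measures on $\RR$ converge to a finite limit $m_k$, and that $\sum_km_{2k}^{-1/(2k)}=\infty$. Then the sequence converges weakly to the unique probability measure with moments $m_k$.
\end{lemma}

\end{document}
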